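\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}\newcommand{\KK}{\mathbb K}
\newcommand{\U}{\mathcal U}\newcommand{\Y}{\mathcal Y}
\newcommand{\SSS}{\mathcal S}\newcommand{\JJ}{\mathfrak J}
\newcommand{\g}{\mathfrak g}\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\bk}{\mathbf k}\newcommand{\bn}{\mathbf n}
\newcommand{\bi}{\mathbf i}\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\wh}{\widehat}\newcommand{\eps}{\epsilon}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Res}{Res}
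\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Quantum loop algebras and Yangians of covering quivers]
{Isomorphisms between completed quantum loop algebras and Yangians of covering quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bershtein and Tsymbaliuk constructed a homomorphism $\Phi^\omega_{m,n}$ from the
quantum toroidal algebra of $\ssl_m$, completed near a root of unity, to the completed
affine Yangian of $\ssl_{mn}$. We prove that it is an isomorphism exactly when
$(m,n)\ne(1,1),(1,2)$, and we describe the two exceptions. This follows from a general
theorem: the completion of the quantum loop algebra of a quiver with parameters, at
arbitrary roots of unity, is the completed Yangian of a covering quiver. In particular,
the isomorphism of Gautam and Toledano Laredo holds for every symmetrizable Kac--Moody
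algebra. The Serre relations are handled by identifying them with torsion submodules.
\end{abstract}

\maketitle

\section*{Introduction}

For a semisimple Lie algebra $\g$, Gautam and Toledano Laredo~\cite{GTL} constructed an
explicit isomorphism $\wh U_\hbar(L\g)\iso\wh Y_\hbar(\g)$ between completions of the
quantum loop algebra and the Yangian. It refines Drinfeld's degeneration, see~\cite{GM}.
Their formulas make sense for any symmetrizable Kac--Moody algebra. They observed that
their proof then gives a homomorphism, provided that $a_{ij}a_{ji}\le 3$ for $i\ne j$
and that the Yangian satisfies the PBW theorem.

Bershtein and Tsymbaliuk~\cite[Theorem 3.1]{BT} found a variant in which the Dynkin
diagram changes. Let $\omega^m$ be a primitive $n$-th root of unity, and consider the
quantum toroidal algebra of $\ssl_m$ (of $\gl_1$ if $m=1$) with $(q_1,q_2,q_3)$ formally
close to $(\omega,1,\omega^{-1})$. They obtained a homomorphism
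$$\Phi^\omega_{m,n}\colon\wh\U^{(m),\omega}_{\hbar_1,\hbar_2}\longrightarrow
  \wh\Y^{(mn)}_{\hbar_1,\hbar_2}$$
to the completed affine Yangian of $\ssl_{mn}$; the case $m=n=\omega=1$ goes back
to~\cite{T}. The Serre relations were checked indirectly, by means of faithful
representations or of shuffle realizations.

Our main result, Theorem~\ref{main}, is an isomorphism of filtered algebras
$$\Phi\colon\wh U\iso\wh Y.$$
Here $U$ is the quantum loop algebra of a quiver with parameters, completed at arbitrary
roots of unity, and $Y$ is the Yangian of the quiver that covers it at these roots of
unity. It has the following consequences.

\smallskip\noindent$\bullet$
The map $\Phi^\omega_{m,n}$ is an isomorphism if and only if $(m,n)\ne(1,1),(1,2)$
(Theorem~\ref{toroidal}). For $(1,1)$ it becomes one after a change of completion. For
$(1,2)$ it is surjective with a nonzero kernel, so the injectivity statement
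of~\cite[Corollary 3.3]{BT} has to exclude this case.

\noindent$\bullet$
The isomorphism of~\cite{GTL} holds for every symmetrizable Kac--Moody algebra, with
neither of the two hypotheses above. It extends to cyclic coverings of Dynkin diagrams
(Theorem~\ref{KM}).

\noindent$\bullet$
The parameter $q_2$ may also approach a root of unity. The Yangians that arise are those
of the McKay quivers of the finite abelian subgroups of $SL_3(\CC)$
(Corollary~\ref{McKay}).

\smallskip\noindent
At points that are not roots of unity the covering quiver is in general infinite, and we
get an isomorphism of module categories instead (Theorem~\ref{modules}). We work with
trivial central charge and do not discuss coproducts. For $m=2$ and $q_2$ not close to
$1$, we treat the torsion form of the Serre relations, and do not compare it with the
quartic form.

The proof rests on the following observation. Before the Serre relations are imposed, each
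weight space of the positive half is a module over symmetric functions, and $\Phi$ is linear
over them up to an invertible factor. It therefore preserves torsion. We show that the
Serre relations generate precisely the torsion in their weights. This has to be done over
the ring of parameters and not only over its fraction field: the exception $(1,2)$ is
caused by a relation that is lost on specialization. No flatness or PBW theorem for $U$
or $Y$ is used.

The formula for $\Phi$ is adapted from~\cite{GTL,BT}, and its reading in terms of residues
is close to~\cite{GTL2}, which compares integrable modules in category $\mathcal O$ for
Kac--Moody algebras. The prototypes for the passage to a cover are the Hecke algebra
isomorphisms of~\cite{L,BK}. Describing relations as the kernel of a shuffle map,
specializing variables to strings, and pairing by constant terms are methods of
Feigin--Odesskii, Enriquez and Negu\c{t}; see~\cite{E,N}, and~\cite{NT} for quivers with
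parameters over a field. For generic parameters, the cubic relations for $m=1$ are studied
in~\cite{S,N}, and the cubic and quartic relations for $m=2$ are compared in~\cite{FJMM}.
Related comparison theorems concern Yangian doubles~\cite{W} and quantum vertex
algebras~\cite{Ko}. To our recollection, the statement on associated graded algebras in
Theorem~\ref{KM} has also been announced, for untwisted affine types, by Bezerra, Kashuba
and Lin.

The paper is arranged as follows.

$\bullet$ Section~\ref{s:def} introduces the algebras, the covers and the completions.

$\bullet$ Section~\ref{s:serre} identifies the Serre relations with torsion.

$\bullet$ Section~\ref{s:main} constructs $\Phi$ and proves the main theorem.

$\bullet$ Section~\ref{s:app} treats the Kac--Moody and toroidal cases.

\section{Basic definitions and constructions}\label{s:def}

\subsection{Quivers with parameters}\label{ss:quiver}

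Let $R=\CC[[\hbar_1,\dots,\hbar_N]]$, with maximal ideal $\mm$. Consider a finite quiver
with vertex set $I$. Each arrow $\alpha$ carries a parameter
$q_\alpha=\omega_\alpha e^{\nu_\alpha}$, where $\omega_\alpha\in\CC^\times$ and
$\nu_\alpha$ is a linear form in $\hbar_1,\dots,\hbar_N$. Fix $\kappa_{ij}\in R^\times$
and set
$$P_{ij}(z,w)=\kappa_{ij}\prod_{\alpha\colon i\to j}(z-q_\alpha w),\qquad
  \varphi_{ij}(z,w)=-\frac{P_{ji}(w,z)}{P_{ij}(z,w)}.$$
We assume that $\deg P_{ij}=\deg P_{ji}$ and $\varphi_{ij}(0,w)\varphi_{ij}(\infty,w)=1$.
We also fix a normalizing element $\eps$. Either $\eps=1$, or $\eps=\hbar$ is a nonzero
linear form such that $P_{ij}(z,w)\equiv-P_{ji}(w,z)\bmod\hbar$ for all $i,j$. We call the
second case \emph{semiclassical}. There are two main examples.

\smallskip\noindent$\bullet$ \emph{Kac--Moody case.}
Let $(a_{ij})$ be a generalized Cartan matrix with $(d_ia_{ij})$ symmetric. Let
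$q\in\CC^\times e^{\hbar/2}$ and $P_{ii}=z-q^{2d_i}w$. Order each pair $i\ne j$
arbitrarily. If $a_{ij}=0$, put $P_{ij}=1=-P_{ji}$. Otherwise put
$$P_{ij}(z,w)=\zeta_{ij}z-q^{d_ia_{ij}}w,\qquad P_{ji}(w,z)=w-q^{d_ia_{ij}}\zeta_{ij}z,$$
with a parameter $\zeta_{ij}=\omega_{ij}e^{\nu_{ij}}$. If $q=e^{\hbar/2}$, we take
$\eps=\hbar$.

\noindent$\bullet$ \emph{Toroidal case.}
Let $N=2$, $I=\ZZ/m\ZZ$ and $\hbar_3=-\hbar_1-\hbar_2$. Let $q_s=\omega_se^{\hbar_s/m}$
with $\omega_1\omega_2\omega_3=1$, and $q^2=q_2$. For $m\ge3$ take the previous example in
type $A^{(1)}_{m-1}$, with $\zeta_{i,i+1}=(qq_1)^{-1}$. For $m=2$ take $P_{ii}=z-q_2w$ and
$P_{10}=-P_{01}=(z-q_1w)(z-q_3w)$. For $m=1$ take $P_{00}=\prod_{s=1}^3(z-q_sw)$.
If $\omega_2=1$, we take $\eps=\hbar=\hbar_2/m$ and $q=e^{\hbar/2}$. Otherwise $\eps=1$.

\subsection{Quadratic algebras and their torsion}\label{ss:torsion}

Let $M$ be the $R$-algebra generated by the coefficients of
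$e_i(z)=\sum_{l\in\ZZ}e_{i,l}z^{-l}$, subject to
\begin{equation}\label{quad}
  P_{ij}(z,w)e_i(z)e_j(w)=-P_{ji}(w,z)e_j(w)e_i(z).
\end{equation}
It is graded by weights $\bk\in\NN^I$, which we write as formal sums of vertices. For a
word $\bi=(i_1,\dots,i_k)$ and a Laurent polynomial $F$, let $e_\bi[F]$ be obtained from
$F$ by replacing $z_1^{l_1}\cdots z_k^{l_k}$ with $e_{i_1,l_1}\cdots e_{i_k,l_k}$. We say
that $z_r$ has colour $i_r$.

Let $\Lambda=\Lambda_\bk$ be the ring of Laurent polynomials over $R$ that are symmetric in
the variables of each colour. It acts on $M_\bk$ by multiplying $F$, and $M_\bk$ is a
finitely generated $\Lambda$-module. Let $T_\bk\subset M_\bk$ be its \emph{torsion
submodule}.

The shuffle map is the nonzero $\Lambda$-linear map on $M_\bk$ given by
$$\Upsilon(e_\bi[F])=\Sym\Big(F\prod_{r<s}\frac{P_{i_si_r}(z_s,z_r)}{z_r-z_s}\Big),$$
where $\Sym$ sums over the colour-preserving assignments of variables to positions. Over
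the field of rational functions in all the variables, $M_\bk$ is spanned by the orderings of
the variables, and~\eqref{quad} makes adjacent orderings proportional. Thus $M_\bk$ has rank
one, and $T_\bk=\ker\Upsilon$. In particular, $T=\bigoplus T_\bk$ is an ideal of $M$.

\subsection{Quantum loop algebras}

Fix any set $\SSS\subset\NN^I$. The algebra $U$ is generated by the coefficients of
$e_i(z)$, $f_i(z)$ and of the series
\begin{equation}\label{psi}
  \psi_i^\pm(z)=\exp\Big(\pm\eps\Big(\tfrac12h_{i,0}+\sum_{l>0}h_{i,\pm l}z^{\mp l}\Big)\Big).
\end{equation}
If $\eps=1$, the generator is $\psi_{i,0}^{\pm1}$ rather than its logarithm. If $\eps=\hbar$,
the generators are the $h_{i,l}$, and $U$ is $\mm$-adically complete. Superscripts $\pm$
denote expansions in $z^{\mp1}$, and $\delta(z)=\sum_{l\in\ZZ}z^l$. The relations are:
\begin{itemize}
\item[(U1)] the $h_{i,l}$ commute, and conjugation by $\psi_i^\pm(z)$ multiplies $e_j(w)$ by
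  $\varphi_{ij}(z,w)^\pm$ and $f_j(w)$ by its inverse;
\item[(U2)] the $e_i(z)$ satisfy~\eqref{quad}, and the $f_i(z)$ satisfy the opposite relation;
\item[(U3)] $[e_i(z),f_j(w)]=\delta_{ij}\,\eps^{-1}\delta(z/w)(\psi_i^+(z)-\psi_i^-(z))$;
\item[(U4)] $T_\bk=0$ for $\bk\in\SSS$, and likewise for the $f$'s in the opposite order.
\end{itemize}
If $\eps=\hbar$, relation (U1) is imposed after taking logarithms and dividing by $\hbar$.
In our examples, rescaling the generators by units of $R$ turns (U1--U3) into the usual
relations. (For the Kac--Moody case with $\eps=1$, this assumes $q^{2d_i}\not\equiv1$.)

\subsection{Covers and completions}\label{ss:cover}

A \emph{cover} is a subset $J\subset I\times\CC^\times$ that surjects onto $I$ and satisfies
$$(i,\omega_\alpha c)\in J\iff(j,c)\in J\qquad\text{for every arrow }\alpha\colon i\to j.$$
It is the vertex set of a quiver with arrows $(i,\omega_\alpha c)\to(j,c)$, labelled by
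$\nu_\alpha$. Let $J_i$ be the fibre over $i$, and let $c_a$ be the second coordinate of
$a\in J$. Finite covers exist whenever the $\omega_\alpha$ are roots of unity. Except in
Section~\ref{ss:modules}, $J$ is finite.

For $b\in J_j$, let $A_b$ be the $I$-tuple of rational functions
$A_{b,i}(z)=\varphi_{ij}(z,c_b)\bmod\mm$. Fix a set $X$ of tuples
$\lambda\in\CC(z)^I$ that is stable under multiplication by all $A_b^{\pm1}$. We require
that $\lambda_i(0)\lambda_i(\infty)=1$, and that the zeros and poles of $\lambda_i$ lie
among the $c_a$, $a\in J_i$. One example is the group generated by the $A_b$. For $a\in J_i$,
write $s_a(\lambda)u^{o_a(\lambda)}$ for the leading term of $\lambda_i(c_ae^u)$.

\emph{In the semiclassical case $A_b=1$, and we take $X=\{1\}$.} The idempotents below can
then be ignored.

We complete $U$ where the $\psi_i$ have eigenvalues in $X$ and the currents are supported
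on $J$. Put $\delta_0=1$ if $\eps=1$, and $\delta_0=0$ if $\eps=\hbar$. For
$\phi\in R[z^{\pm1}]$, let $\ord_a\phi$ be the order of $\phi(c_ae^u)$ as a power series in
$u,\hbar_1,\dots,\hbar_N$. Take orthogonal idempotents $1_\lambda$, $\lambda\in X$, and
generators that are $R$-linear in $\phi$, with the following filtration degrees:
\begin{align*}
  1_\lambda h_i[\phi]1_\lambda&:\quad \delta_0+\min\{\ord_a\phi\mid a\in J_i\},\\
  1_\mu e_i[\phi]1_\lambda&:\quad
   \min\{\ord_a\phi+\tfrac12(o_a(\lambda)+\delta_0)\mid a\in J_i,\ \mu=\lambda A_a\}.
\end{align*}
The degree of $1_\mu f_i[\phi]1_\lambda$ is defined in the same way, with $A_a^{-1}$. Here
$\min\emptyset=\infty$, $\deg\hbar_l=1$ and $h_i[z^l]=h_{i,l}$.

These degrees define a decreasing filtration $F^r$, $r\in\frac12\ZZ$, on the free algebra.
Complete each of its components $1_\mu(\cdot)1_\lambda$. Then divide by the closed ideal
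generated by (U1--U4), where $\psi_i^\pm(z)1_\lambda$ now means $\lambda_i(z)^\pm$ times the
series~\eqref{psi}. The result is $\wh U$. In the semiclassical case this is simply
$\varprojlim U/F^r$. For $\eps=1$, the $1_\lambda$ play the role of spectral projections for
the $\psi_i^\pm(z)$.

\subsection{Yangians of covers}

For $a\in J_i$ and $b\in J_j$, factor
\begin{equation}\label{pN}
  P_{ij}(c_ae^u,c_be^v)=p_{ab}(u,v)N_{ab}(u,v),
\end{equation}
where $p_{ab}$ is the homogeneous part of lowest degree. It is a nonzero constant times
$\prod_{\alpha\colon a\to b}(u-v-\nu_\alpha)$, and $N_{ab}$ is a power series with constant
term $1$. Define
$$\tau_{ab}[\phi](v)=\sum_{\alpha\colon a\to b}\int_0^{v+\nu_\alpha}\phi(y)\,dy
  -\sum_{\beta\colon b\to a}\int_0^{v-\nu_\beta}\phi(y)\,dy.$$
In the semiclassical case the two sums agree modulo $\hbar$, so $\eps^{-1}\tau_{ab}$ is defined.

The Yangian $Y$ is an algebra over $\CC[\hbar_1,\dots,\hbar_N]$ with idempotents $1_\lambda$,
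$\lambda\in X$. Its generators are $t_{a,r}1_\lambda=1_\lambda t_{a,r}$ and
$x^\pm_{a,r}1_\lambda=1_{\lambda A_a^{\pm1}}x^\pm_{a,r}$, for $a\in J$ and $r\in\NN$. We use
the bracket notation as before, and set
$$\xi_a(u)1_\lambda=s_a(\lambda)u^{o_a(\lambda)}
  \exp\Big(\eps\sum_{r\ge0}t_{a,r}u^{-r-1}\Big)1_\lambda.$$
An identity between expressions $G(u,v)x_a(u)x_b(v)$ means the following: multiply by an
arbitrary polynomial in $u,v$, and let the exponents of $u$ and $v$ become the modes of
$x_a$ and $x_b$. Coefficients involving the $t$'s are placed on the left. The relations are:
\begin{itemize}
\item[(Y1)] the $t_{a,r}$ commute, and
  $[t_a[\phi],x_b^\pm[\chi]]=\pm x_b^\pm[\eps^{-1}\tau_{ab}[\phi]\chi]$;
\item[(Y2)] $p_{ab}(u,v)x_a^+(u)x_b^+(v)=-p_{ba}(v,u)x_b^+(v)x_a^+(u)$, and the opposite
  relation for $x^-$;
\item[(Y3)] $[x_a^+[\phi],x_b^-[\chi]]=\delta_{ab}\,\eps^{-1}\Res_u\phi(u)\chi(u)\xi_a(u)$,
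  where $\Res_u$ is the coefficient of $u^{-1}$;
\item[(Y4)] $T_\bn=0$ for every $\bn\in\NN^J$ whose image lies in $\SSS$, and likewise for $x^-$.
\end{itemize}
Here $M_\bn\supset T_\bn$ are defined from (Y2) as in Section~\ref{ss:torsion}, with
polynomials in place of Laurent polynomials. We call this the \emph{additive setting}.

Relation (Y1) is the logarithmic form of the rule that conjugation by $\xi_a(u)$ multiplies
$x_b^+(v)$ by $-p_{ba}(v,u)/p_{ab}(u,v)$. In the semiclassical case
$\xi_a(u)=1+\hbar\sum\xi_{a,r}u^{-r-1}$, and (Y1--Y3) are the usual Yangian relations.
In general they are an idempotented variant of the quiver Yangian relations of~\cite{LY}.

Since $o_a(\lambda A_b)=o_a(\lambda)+\deg p_{ba}-\deg p_{ab}$, all relations are homogeneous for
$$\deg\hbar_l=1,\qquad\deg t_{a,r}=r+\delta_0,\qquad
  \deg x^\pm_{a,r}1_\lambda=r+\tfrac12(o_a(\lambda)+\delta_0).$$
Let $\wh Y$ be the completion in which each $1_\mu\wh Y1_\lambda$ consists of the series
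$\sum_{r\ge r_0}y_r$ with $\deg y_r=r$.

\section{Serre relations as torsion}\label{s:serre}

The results of Sections~\ref{ss:prelim}--\ref{ss:two} hold in both the multiplicative and
the additive setting. For the latter, replace multiplication by a parameter with addition of
its logarithm, and $q$-binomial coefficients with ordinary ones. We point out the places where
the proofs differ. When we specialize variables in $\Upsilon(E)$, we first clear the
denominators between variables of different colours.

\subsection{Preliminaries}\label{ss:prelim}

\begin{lem}\label{straighten}
Suppose that $P_{ii}=z-tw$ with $t\in R^\times\setminus\CC$.

\noindent(a) $\Upsilon$ is injective on $M_{si}$. If $t\equiv1\bmod\mm$, then
$M_{si}=\Lambda e_{i,0}^s$.

\noindent(b) Let $j\ne i$ and $p=\deg P_{ij}$. Modulo words with fewer than $s$ letters before
$e_j$, the module $M_{si+j}$ is spanned over $R$ by the monomials
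$e_{i,l_1}\cdots e_{i,l_s}e_{j,l}$ with $0\le l_r<p$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{straighten}]
(a) Relation~\eqref{quad} rewrites a monomial in the $e_{i,l}$ through monomials with weakly
increasing modes, or through monomials with weakly decreasing modes. The modes stay in any
interval that contains the original ones, and their sum is unchanged. At $t=1$, the increasing
monomials map to nonzero multiples of distinct monomial symmetric functions. Since $t$ is
transcendental over $\CC$, their images are independent. Finally, $\Upsilon(M_{si})\subset\Lambda$,
and $\Upsilon(e_{i,0}^s)$ is a constant, congruent to $\pm s!$ when $t\equiv1$.

(b) Modulo the indicated words, $e_ie_j[FP_{ij}]$ vanishes at the end of a monomial. So a last
$i$-mode $l\ge p$ can be replaced by modes in $[l-p,l-1]$. Alternate this with increasing
reordering. The sum of the modes drops and the modes stay bounded below, so eventually all are
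less than $p$. Then remove the negative modes in the same way, using decreasing reordering.

In the additive setting, reordering may also lower the sum of the modes, and the last step is
not needed.
\end{proof}

For $E=e_\bi[F]$ in the free algebra, put
$$\partial_iE(z)=\sum_{s\colon i_s=i}e_{\bi\setminus i_s}
  \Big[F|_{z_s=z}\prod_{r<s}\varphi_{ii_r}(z,z_r)^{-1}\Big].$$
Group the terms of $\Upsilon(E)$ according to the position of one variable $z$ of colour $i$.
This gives
\begin{equation}\label{der}
  \Upsilon(\partial_iE(z))=\Upsilon(E)\prod_{z_r\ne z}\frac{z-z_r}{P_{i_ri}(z_r,z)}.
\end{equation}
Let $H$ be the commutative algebra of the Cartan generators, and let $\CT$ denote the constant
term. By (U1) and (U3),
$$[E,f_{i,l}]=\eps^{-1}\CT_z\,z^l\big(\psi_i^+(z)\,\partial_iE(z)^+
  -\psi_i^-(z)\,\partial_iE(z)^-\big).$$
The target of $\Upsilon$ has no $R$-torsion, so~\eqref{der} yields
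\begin{equation}\label{commT}
  E\in\ker\Upsilon\ \Longrightarrow\ [E,f_{i,l}]\in H\otimes\ker\Upsilon.
\end{equation}
The same holds additively, with $\Res_u$ in place of the difference of constant terms.

In the Kac--Moody case with $a_{ij}<0$, put $k=1-a_{ij}$. In the toroidal case $m=2$, put $k=3$
and $d_i=1$. Define
$$S_{ij}=\sum_{s=0}^k(-1)^s\binom ks_{q^{d_i}}e_{i,0}^{k-s}e_{j,0}e_{i,0}^s.$$
The usual symmetrized Serre relations say exactly that $\Lambda S_{ij}=0$. They are invariant,
up to sign, under reversal of words, so it suffices to discuss the $e$'s. The next lemma is
known (cf.~\cite{DJ,E,FJMM}), and we include a short proof.

\begin{lem}\label{Storsion}
$S_{ij}\in T$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{Storsion}]
Write $\Upsilon(S_{ij})=G/\prod_r(z_r-w)$, where $G$ is a polynomial that is symmetric in
$z_1,\dots,z_k$ and homogeneous of degree $pk$, with $p=\deg P_{ij}$. At $z=0$ and $z=\infty$,
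the operator $\partial_i$ becomes one of the standard skew derivations, and these kill $S_{ij}$
by the $q$-binomial identity. By~\eqref{der}, only the powers $z_r,\dots,z_r^{p-1}$ occur in $G$.

If $p=1$, then $G=0$. If $p=2$, then $G$ is a multiple of $z_1z_2z_3w^3$. In that case every
term of $G$ vanishes at $z_1=q_1w$, $z_2=q_2z_1$. Indeed, a nonzero term would need $z_1$ before
$w$, $z_2$ before $z_1$, and $w$ before $z_2$. So again $G=0$. The additive identity is the
lowest-order term of the multiplicative one.
\end{proof}

\subsection{The Kac--Moody case}

\begin{prop}\label{star}
Let $I'\subset I\setminus\{j\}$ consist of pairwise non-adjacent vertices, and let
$\bk=j+\sum_{i\in I'}k_ii$. Then $T_\bk$ is the weight $\bk$ component of the ideal of $M$
generated by the $\Lambda S_{ij}$, where $i\in I'$ and $a_{ij}<0$. In particular,
$T_{(1-a_{ij})i+j}=\Lambda S_{ij}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{star}]
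Rescaling the variables of each colour in $I'$, we may assume that $\zeta_{ij}=1$. Let $B$ be
the subalgebra generated by the $e_{i,l}$, $i\in I'$. Different colours commute in $B$, and
$\Upsilon$ is injective on $B$ by Lemma~\ref{straighten}(a).

By Lemma~\ref{straighten}(b) and induction on the number of letters before $e_j$, every element
of $M_\bk$ has the form
$$E=\sum_{\bs,l}\Big(\prod_{i\in I'}e_{i,0}^{s_i}\Big)e_{j,l}E_{\bs,l},\qquad E_{\bs,l}\in B.$$
Modulo the ideal in question, we may assume that $s_i\le-a_{ij}$ for all $i$. That ideal lies in
$T$. So it remains to show that such an $E$ has $\Upsilon(E)\ne0$ unless all $E_{\bs,l}$ vanish.

Choose $\bs$ with $\sum s_i$ maximal such that some $E_{\bs,l}\ne0$. For each $i$, specialize
$s_i$ variables of colour $i$ to the string
$$y_r=q^{d_i(a_{ij}+2r-2)}w,\qquad1\le r\le s_i.$$
In a nonzero term of $\Upsilon(E)$, the variable $y_1$ must precede $w$, and $y_{r+1}$ must
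precede $y_r$. Hence only the chosen $\bs$ contributes, and only with this ordering. Moreover
$P_{ji}(w,y_r)\ne0$, since $r\le-a_{ij}$. The specialization is therefore a nonzero multiple of
$\sum_lw^l\Upsilon(E_{\bs,l})$, which is nonzero.
\end{proof}

\subsection{The toroidal case $m=2$}\label{ss:two}

Here the torsion already appears in weight $2i+j$, and one needs the $f$'s to reach it.

\begin{prop}\label{two}
Let $m=2$ and $\omega_2=1$. In the algebra defined by \textup{(U1--U3)}, the ideal $\mathcal I$
generated by the $\Lambda S_{ij}$ has the same $\hbar$-adic closure as the ideal generated by the
$T_{2i+j}$ and $T_{3i+j}$, where $i\ne j$. In the additive setting the two ideals are equal, and
$T_{2i+j}$ vanishes in degree zero.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{two}]
In either weight, let $M^s$ be the span of the words with at most $s$ letters before $e_j$.
Lemma~\ref{straighten}(a) shows that $\Upsilon$ is injective on $M^0$. By
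Lemma~\ref{straighten}(b), $M^1/M^0$ is spanned by words beginning with $e_{i,0}e_j$ or
$e_{i,1}e_j$. The specializations $z_1=q_1w$ and $z_1=q_3w$ kill $M^0$, and together they separate
these two types of words. So $\Upsilon$ is injective on $M^1$.

By Lemma~\ref{straighten}, $Q=M_{2i+j}/M^1$ is generated over $\Lambda$ by
$v=e_{i,0}^2e_{j,0}$, and it is finitely generated over $R[w^{\pm1}]$. The specialization
$(z_1,z_2)=(q_1w,q_3w)$ kills $M^1$ but not $v$. Its kernel on $\Lambda$ is
$$\pp=(\pi_1,\pi_2),\qquad\pi_r=z_1^r+z_2^r-(q_1w)^r-(q_3w)^r.$$
Thus $Q/\pp Q\cong R[w^{\pm1}]$, and $T_{2i+j}$ embeds in $\pp Q$. This gives the assertion about
degree zero.

Put $Z_r=[S_{ij},f_{i,r}]$ for $r=1,2$. Modulo $\hbar$ we have
$$Z_r\equiv\sum_{s=0}^2\ad(e_{i,0})^s\ad(h_{i,r})\ad(e_{i,0})^{2-s}e_{j,0},$$
with $[h_{i,r},e_{i,l}]\equiv2e_{i,l+r}$ and $[h_{i,r},e_{j,l}]\equiv-(q_1^r+q_3^r)e_{j,l+r}$.
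This expression has no Cartan factors, and its image in $Q/\hbar Q$ is $3\pi_rv$.
By~\eqref{commT} we can write
$$Z_r=C_r+\hbar Z_r',\qquad C_r\in T_{2i+j},\quad Z_r'\in H\otimes T_{2i+j}.$$
Since $Q/\pp Q$ has no $\hbar$-torsion, the image of $C_r$ equals $3\pi_rv$ modulo $\hbar\pp Q$.
Nakayama's lemma, applied in each total degree, shows that $C_1,C_2$ generate $\pp Q$. Therefore
\begin{equation}\label{Tcubic}
  T_{2i+j}=\Lambda C_1+\Lambda C_2\iso\pp Q.
\end{equation}

For each vertex $i'$ and each $r$, the rule $e_{i',l}\mapsto e_{i',l+r}$,
$f_{i',l}\mapsto-f_{i',l+r}$, with all other generators sent to zero, defines a derivation that
preserves $\mathcal I$. These derivations act on $M$ as the power sums, which generate $\Lambda$.
So $\Lambda Z_r\subset\mathcal I$, and $T_{2i+j}\subset\mathcal I+\hbar HT_{2i+j}$. Iterating, we
see that $T_{2i+j}$ lies in the closure of $\mathcal I$. In the additive setting it lies in
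$\mathcal I$, for degree reasons.

Finally, let $E\in T_{3i+j}$. By Lemma~\ref{straighten}(a) we can subtract an element of
$\Lambda S_{ij}$ and assume that $E\in M^2$. Write $E\equiv\sum_l(F_lv)e_{i,l}\bmod M^1$. The
specialization above shows that all $F_l\in\pp$. By~\eqref{Tcubic}, $E\in T_{2i+j}M_i+M^1$. Since
$T\cap M^1=0$, we conclude that $T_{3i+j}=\Lambda S_{ij}+T_{2i+j}M_i$.
\end{proof}

\subsection{The toroidal case $m=1$}

Write $P=P_{00}$ and $e_l=e_{0,l}$, and identify $F$ with $e_{000}[F]$. The cubic Serre relation
says that $\Lambda S=0$, where
$$S=[e_0,[e_1,e_{-1}]]=\frac{z_2}{z_3}-\frac{z_3}{z_2}-\frac{z_1}{z_2}+\frac{z_2}{z_1}.$$
We use the standard identity $\Upsilon(S)=0$, which says that the shuffle map respects this
relation; see~\cite{S,N}. A \emph{wheel} is an unordered triple $\{y,q_1y,q_1q_2y\}$ or
$\{y,q_2y,q_1q_2y\}$.

\begin{prop}\label{one}
For $m=1$ and any $\omega_1,\omega_2$, we have $T_3=\Lambda S$. This module is supported on the
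wheels.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{one}]
\emph{Step 1: $M_3$ is free over $R$.}
Let $\Pi=z_1z_2z_3$. For $F\in\Lambda$, put
$$L_F(E)=\CT\Big(EF\,\Pi^2\prod_{r<s}\frac{z_r-z_s}{P(z_r,z_s)}\Big),$$
expanded in $z_2/z_1$ and $z_3/z_2$. This is well defined on $M_3$, because a quadratic relation
gives an antisymmetric integrand. The factor multiplying $EF$ is $z_1^{-2}z_3^2$ times a power
series with constant term $1$.

By~\eqref{quad}, $M_3$ is spanned by the monomials $z^{\mathbf l}$ with $l_1\le l_2+2$ and
$l_2\le l_3+2$. This condition says that $(2,0,-2)-\mathbf l$ is dominant. The pairing of these
monomials with the monomial symmetric functions is unitriangular for the dominance order. So they
form a basis.

\emph{Step 2: the generic torsion.}
Let $\KK$ be an algebraic closure of the fraction field of $R$. Complete $M_3\otimes\KK$ at a point
$\{y_1,y_2,y_3\}$. The completion is a quotient of a sum of power series rings, one for each
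ordering of these points. Write $y\to y'$ if $P(y,y')=0$. Since $q_1,q_2$ are multiplicatively
independent, the only oriented cycles on at most three points are the wheels.

Suppose that there is no cycle. If $y\ne y'$ and there is no arrow $y'\to y$, then~\eqref{quad}
expresses $e_{y'}e_y$ through $e_ye_{y'}$. So one ordering suffices, with all arrows pointing forward
and equal points adjacent. Divide its coefficient by the unit $\prod P(z_r,z_s)$, the product being
over the pairs $r<s$ of equal points. The relations then kill every series that is symmetric in two
adjacent equal points. What remains are the antisymmetric series, which form a cyclic module over the
completion $\wh\Lambda$. A cyclic module of rank one has no torsion.

Suppose that $y_1\to y_2\to y_3\to y_1$. The three cyclic orderings generate the module. After
rescaling by units, $\Upsilon$ sends them to the linear equations $\ell_1,\ell_2,\ell_3$ of the three
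arrows. The other three orderings impose the Koszul relations among these generators. Now
$\ell_1,\ell_2$ is a regular sequence, and $\ell_3\in(\ell_1,\ell_2)$. Hence the torsion is
$\wh\Lambda/(\ell_1,\ell_2)$.

Thus $T_3\otimes\KK$ is a graded line bundle on the two families of wheels. These are disjoint copies
of $\KK^\times$, so $T_3\otimes\KK$ has dimension $2$ in each total degree. By Step 1, $T_3$ itself is
killed by the ideal of the wheels.

\emph{Step 3: integrality.}
Put $\sigma_\pm=\sum z_r^{\pm1}$ and $L(F)=L_F(S)$. A monomial of $F$ contributes to $L(F)$ only if its
exponent dominates $(2,-1,-1)$ or $(1,1,-2)$. Therefore
$$L(1)=L(\sigma_+\sigma_-)=0,\qquad L(\sigma_+^3/\Pi)=1,\qquad L(\sigma_-^3\Pi)=-1.$$
So the form $L(FF')$ has unit determinant between $\{1,\sigma_+^3/\Pi\}$ and itself, and between
$\{\sigma_+,\sigma_-^2\Pi\}$ and $\{\sigma_-,\sigma_+^2/\Pi\}$.

Multiplying by powers of $\Pi$, we find in each total degree two elements of $\Lambda S$ and two
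functionals $L_F$ whose pairing is invertible over $R$. By Step 2, any element of $T_3$ of that degree
is a $\KK$-linear combination of these two elements. The functionals show that the coefficients lie in
$R$. By Step 1, the equality holds in $M_3$.
\end{proof}

\section{Main result}\label{s:main}

\subsection{The isomorphism $\Phi$}

We return to an arbitrary quiver with parameters. Set
$$K(z,w)=\frac12\cdot\frac{z+w}{z-w},\qquad
  K_{aa'}(u)=K(c_ae^u,c_{a'})-\frac{\delta_{aa'}}u\in\CC[[u]]\quad(a,a'\in J_i).$$
For $a\in J_i$, define a series whose coefficients are series in the $t$'s:
$$\gamma_a(u)1_\lambda=\frac{\lambda_i(c_ae^u)}{s_a(\lambda)u^{o_a(\lambda)}}\,
  \exp\Big(\eps\sum_{a'\in J_i}t_{a'}[K_{aa'}(u-y)]\Big)1_\lambda.$$
Here $t_{a'}$ is applied in the variable $y$. With $\deg u=1$, this series is $1$ plus terms of
positive degree. Let $g_a(u)=\sum_rg_{a,r}u^r$ be its square root with the same property.

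\begin{thm}\label{main}
For any quiver with parameters, any finite cover $J$, and any $X$ and $\SSS$ as in
Section~\ref{s:def}, the formulas $1_\lambda\mapsto1_\lambda$ and
\begin{align*}
  h_i[\phi]&\mapsto\sum_{a\in J_i}t_a[\phi(c_ae^u)],\\
  e_i[\phi]&\mapsto\sum_{a\in J_i}\sum_{r\ge0}g_{a,r}\,x_a^+[u^r\phi(c_ae^u)],\\
  f_i[\phi]&\mapsto\sum_{a\in J_i}\sum_{r\ge0}g_{a,r}\,x_a^-[u^r\phi(c_ae^u)]
\end{align*}
define an isomorphism of filtered $R$-algebras $\Phi\colon\wh U\iso\wh Y$. In particular,
$\gr\wh U\cong Y$.
\end{thm}

\subsection{Proof of Theorem~\ref{main}}

We realize both algebras as quotients of a single algebra $\mathcal F$. We then exhibit an
automorphism of $\mathcal F$ that matches the two ideals.

\medskip\noindent\emph{Step 1: local generators and \textup{(U1)}.}
By the Chinese remainder theorem, the completion of $R[z^{\pm1}]$ for the orders $\ord_a$, $a\in J_i$,
is $\prod_{a\in J_i}R[[u]]$. So $\wh U$ has topological generators $e_a[\phi]$, $f_a[\phi]$, $t_a[\phi]$,
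with $\phi\in R[[u]]$, such that
$$e_i[\phi]=\sum_{a\in J_i}e_a[\phi(c_ae^u)],\qquad h_i[\phi]=\sum_{a\in J_i}t_a[\phi(c_ae^u)],$$
and similarly for $f_i$. They have the same degrees, and the same behaviour with respect to the
idempotents, as $x_a^+,x_a^-,t_a$. The series $\psi_i^\pm(z)$ are the two expansions of
\begin{equation}\label{psirat}
  \psi_i(z)1_\lambda=\lambda_i(z)\exp\Big(\eps\sum_{a\in J_i}t_a[K(z,c_ae^y)]\Big)1_\lambda.
\end{equation}
We have $\exp\int_0^xK(z,ce^y)\,dy=e^{x/2}(z-c)/(z-ce^x)$. It follows that, for $b\in J_j$,
\begin{equation}\label{phi}
  \varphi_{ij}(z,c_be^v)=A_{b,i}(z)\exp\Big(\sum_{a\in J_i}\tau_{ab}[K(z,c_ae^y)](v)\Big).
\end{equation}
Indeed, the two sides have the same zeros and poles in $z$. On each side the values at $0$ and
$\infty$ have product $1$, and the sides agree modulo $(\mm,v)$.

The coefficients of the two expansions of $K(z,w)$ span all Laurent polynomials in $w$.
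So~\eqref{psirat} and~\eqref{phi} show that (U1) is equivalent to (Y1) for $e_a,f_a,t_a$.
Let $\mathcal F$ be the complete algebra with the generators of $\wh Y$ and with (Y1) as its only
relation. Both $\wh U$ and $\wh Y$ are now quotients of $\mathcal F$.

\medskip\noindent\emph{Step 2: an automorphism of $\mathcal F$.}
Let $\Gamma$ fix the $1_\lambda$ and the $t_a$, and send $x_a^\pm(u)$ to
$E_a^\pm(u)=g_a(u)x_a^\pm(u)$. This preserves (Y1), since $g_a$ commutes with the $t$'s. It is a
filtered automorphism, with inverse given by $g_a^{-1}$. The formulas of the theorem describe
$\Gamma$ on the generators of $\wh U$.

By (Y1), we have $\gamma_a(u)x_b^\pm(v)=\theta_{ab}(u,v)^{\pm1}x_b^\pm(v)\gamma_a(u)$ for a power series
$\theta_{ab}$. To compute it, put $z=c_ae^u$ in~\eqref{phi}. Then remove the leading term of $A_{b,i}$
and the polar part $1/(u-y)$ of $K$. Since $\exp\int_0^x\frac{dy}{u-y}=\frac u{u-x}$, these two together
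contribute $-p_{ba}(v,u)/p_{ab}(u,v)$. By~\eqref{pN}, what is left is
$$\theta_{ab}(u,v)=N_{ba}(v,u)/N_{ab}(u,v).$$
Let $\eta_{ab}=\theta_{ab}^{1/2}$, with constant term $1$. Then
\begin{equation}\label{eta}
  g_a(u)x_b^\pm(v)=\eta_{ab}(u,v)^{\pm1}x_b^\pm(v)g_a(u),\quad
  \eta_{ab}(u,v)\eta_{ba}(v,u)=1,\quad\eta_{aa}(u,u)=1.
\end{equation}

\medskip\noindent\emph{Step 3: relations \textup{(U2)} and \textup{(U3)}.}
By density, (U2) is equivalent to its localizations at all pairs $(a,b)$. By~\eqref{eta},
\begin{multline*}
  P_{ij}(c_ae^u,c_be^v)E_a^+(u)E_b^+(v)+P_{ji}(c_be^v,c_ae^u)E_b^+(v)E_a^+(u)\\
  =g_a(u)g_b(v)\sqrt{N_{ab}(u,v)N_{ba}(v,u)}\,
  \big(p_{ab}(u,v)x_a^+(u)x_b^+(v)+p_{ba}(v,u)x_b^+(v)x_a^+(u)\big).
\end{multline*}
The prefactor is invertible, and the computation for $E^-$ is the same. So $\Gamma$ carries the closed
ideal of (U2) onto that of (Y2).

Modulo any term of the filtration, \eqref{psirat} is a rational function with poles only at the $c_a$.
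Also $\psi_i(c_ae^u)=\gamma_a(u)\xi_a(u)$. The residue theorem gives, for $\phi\in R[z^{\pm1}]$,
\begin{equation}\label{res}
  \eps^{-1}\CT\,\phi\,(\psi_i^+-\psi_i^-)
  =\eps^{-1}\sum_{a\in J_i}\Res_u\phi(c_ae^u)\gamma_a(u)\xi_a(u).
\end{equation}
This is an identity in the completed polynomial ring on the $t_{a,r}$, so the division by $\eps$ is
harmless. By density, (U3) is equivalent to
$$[e_a[\phi],f_b[\chi]]=\delta_{ab}\,\eps^{-1}\Res_u\phi\chi\gamma_a\xi_a.$$
On the other hand, \eqref{eta} gives
$$[E_a^+(u),E_b^-(v)]=g_a(u)g_b(v)\eta_{ab}(u,v)\,[x_a^+(u),x_b^-(v)].$$
The prefactor is invertible, and it equals $\gamma_a(u)$ when $a=b$ and $u=v$. So $\Gamma$ also matches
(U3) with (Y3).

\medskip\noindent\emph{Step 4: relation \textup{(U4)}.}
Let $\bk\in\SSS$. A weight $\bn\in\NN^J$ over $\bk$ defines a maximal ideal of $\Lambda_\bk$. The
completion $\wh\Lambda_\bn$ at this ideal is the ring of power series in $u_1,\dots,u_k$ that are
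symmetric in each colour $a\in J$. Let $\wh M^U_\bn=M_\bk\otimes\wh\Lambda_\bn$. This module is spanned by
the $e_\ba[F]$, for words $\ba$ of weight $\bn$ and $F\in R[[u_1,\dots,u_k]]$, subject to the localized
quadratic relations. Let $\wh M^Y_\bn$ be the completion of the additive module $M_\bn$.

Taking torsion commutes with these completions. Indeed, they are flat extensions of domains, and a
finitely generated torsion-free module embeds in a free one. Hence (U4) and (Y4) say that the torsion
submodules of all the $\wh M^U_\bn$ and $\wh M^Y_\bn$, respectively, vanish.

Put $\eta_\ba=\prod_{r<s}\eta_{a_ra_s}(u_r,u_s)$. By the computation of Step 3, the rule
\begin{equation}\label{Theta}
  \Theta\colon\wh M^U_\bn\longrightarrow\wh M^Y_\bn,\qquad e_\ba[F]\mapsto x^+_\ba[\eta_\ba F]
\end{equation}
matches the quadratic relations. So $\Theta$ is a $\wh\Lambda_\bn$-linear isomorphism, and it identifies
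the torsion submodules. By~\eqref{eta},
$$\Gamma(E)=G_\bn\cdot\Theta(E),\qquad G_\bn=\prod_rg_{a_r}(u_r).$$
Both $G_\bn$ and its inverse are convergent sums of products of a Cartan element and an element of
$\wh\Lambda_\bn$. Torsion is stable under $\wh\Lambda_\bn$. Therefore, modulo the quadratic relations,
$\Gamma$ carries the closed ideal of (U4) onto that of (Y4). The same argument applies to the $f$'s.

Thus $\Gamma$ descends to a filtered isomorphism $\wh U\iso\wh Y$. \qed

\subsection{Arbitrary values of the parameters}\label{ss:modules}

Now allow $J$ to be infinite, for example $J=I\times\CC^\times$. The $\omega_\alpha$ are then arbitrary,
and $Y$ is defined as before.

Call a $Y$-module $V=\bigoplus_\lambda1_\lambda V$ \emph{smooth} if every vector is killed by all but
finitely many of the $x^\pm_{a,r}$ and $t_{a,r}$, and by a power of each $\hbar_l$ and of each
$\eps t_{a,r}$.

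On the other side, consider representations of (U1--U4) on $V=\bigoplus_{\lambda\in X}V_\lambda$. As in
Section~\ref{ss:cover}, the $h_{i,l}$ preserve $V_\lambda$, and $\psi_i^\pm$ acts on it by
$\lambda_i^\pm$ times~\eqref{psi}. Call $V$ \emph{smooth} if the following hold.

\noindent$\bullet$ Each $\hbar_l$ and each $\eps h_{i,l}$ acts locally nilpotently.

\noindent$\bullet$ For each $v\in V$, the maps $\phi\mapsto e_i[\phi]v,\ f_i[\phi]v,\ h_i[\phi]v$ kill an
ideal of finite colength supported on $J_i$.

\noindent$\bullet$ The resulting local components $e_a$ and $f_a$ map $V_\lambda$ to $V_{\lambda A_a}$ and
$V_{\lambda A_a^{-1}}$.

\begin{thm}\label{modules}
For any cover $J$, the formulas of Theorem~\ref{main} give an isomorphism between the categories of
smooth $Y$-modules and smooth $U$-modules.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{modules}]
The Chinese remainder theorem supplies operators $e_a,f_a,t_a$ on a smooth $U$-module, with the
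finiteness properties required of $x_a^+,x_a^-,t_a$. On any vector, each coefficient of $g_a^{\pm1}$
acts by a finite sum, and so does each mode of $g_a^{\pm1}(u)x_a^\pm(u)$. These substitutions preserve
smoothness.

For a fixed vector $v$, the function $\psi_i(z)v$ is rational. The map $E\mapsto Ev$ factors through a
quotient of $M_\bk$ of finite length. So only finitely many vertices and weights $\bn$ are involved, and
the identities of Steps 1--4 apply to $v$. They show that one set of relations holds if and only if the
other does.
\end{proof}

\section{Kac--Moody and toroidal algebras}\label{s:app}

\subsection{Adic completions}

The completions in~\cite{GTL,BT} are taken with respect to the powers of an ideal. We compare them with
ours. In the semiclassical case, put $C_{ab}=\eps^{-1}\tau_{ab}[1]\in\CC$. This is the symmetrized Cartan
matrix of the cover.

\begin{lem}\label{adic}
If no column of $(C_{ab})$ vanishes, then $F^r=(F^1)^r$ in $U$ for all $r\ge1$.
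\end{lem}

\begin{proof}[Proof of Lemma~\ref{adic}]
Both ideals contain $\mm^r$, so we may work modulo $\mm^r$. Let
$\mathfrak a_i=(\mm,\prod_{a\in J_i}(z-c_a))\subset R[z^{\pm1}]$. We must show that $e_i[\phi]$, $f_i[\phi]$
and $h_i[\phi]$ lie in $(F^1)^r$ for $\phi\in\mathfrak a_i^r$.

We have $[h_i[\chi],e_j[\phi]]=e_j[D(\chi)\phi]$, where
$$D(\chi)(w)\equiv\sum_\omega C_{ij}^\omega\,\chi(\omega w)\mod\mm.$$
The sum is over the distinct $\omega_\alpha$ with $\alpha\colon i\to j$, and
$C^\omega_{ij}=C_{(i,\omega c),(j,c)}$. Given $j$, choose $i$ and $\omega$ with $C_{ij}^\omega\ne0$.

For any $w_0\in\CC^\times$, take $\chi\in\mathfrak a_i$ with complex coefficients, of minimal order at
$\omega w_0$ and of order at least two at the other points $\omega'w_0$. Modulo $\mm$, the function
$D(\chi)$ then has the same order at $w_0$ as the generator of $\mathfrak a_j$. Hence $\mm$ and
$D(\mathfrak a_i)$ generate $\mathfrak a_j$. Since $h_i[\mathfrak a_i]\subset F^1$, induction on $r$ proves
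the claim for $e_j$, and likewise for $f_j$.

For $\phi\in\mathfrak a_i^r$ we have $[e_i[\phi],f_{i,0}]=h_i[\phi]+\hbar y$, with $y$ in the Cartan
algebra $H$. By~\eqref{res}, the right side has filtration degree at least $r$ in $H$. As $\gr H$ is a
polynomial ring, $y\in F^{r-1}$. Induction on $r$ gives $h_i[\phi]\in(F^1)^r$.
\end{proof}

\subsection{Kac--Moody algebras}

Take the Kac--Moody case with $q=e^{\hbar/2}$ and $\zeta_{ij}=\omega_{ij}e^{\nu_{ij}}$, where the
$\omega_{ij}$ are roots of unity. A finite cover $J$ is then a covering of the Dynkin diagram. Let $\g_J'$
be the derived Kac--Moody algebra of this covering. Let $U$ and $Y$ be defined by (U1--U3) and (Y1--Y3),
together with the usual Serre relations. Then $Y$ is the Yangian of $\g'_J$, deformed by the shifts
$\nu_{ij}$.

\begin{thm}\label{KM}
There is a surjection $U\to U(\g_J')$ with kernel $\JJ=F^1$, and $\Phi$ is an isomorphism
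$\varprojlim U/\JJ^r\iso\wh Y$. In particular, for every symmetrizable Kac--Moody algebra $\g$,
$$\wh U_\hbar(L\g)\cong\wh Y_\hbar(\g),\qquad\gr_\JJ U_\hbar(L\g)\cong Y_\hbar(\g).$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{KM}]
Take $\SSS=\{(1-a_{ij})i+j\mid a_{ij}<0\}$. Distinct vertices of $J_i$ are non-adjacent. So
Proposition~\ref{star} identifies both (U4) and (Y4) with the Serre relations, and Theorem~\ref{main}
applies. It shows that $U/F^1$ is the degree zero part of $Y$. This is the enveloping algebra given by the
Chevalley--Serre presentation, which is $U(\g_J')$ by the Gabber--Kac theorem~\cite{GK}. Since $C_{aa}\ne0$,
Lemma~\ref{adic} finishes the proof. For the last statement, take $\zeta_{ij}=1$ and $J=I\times\{1\}$.
\end{proof}

\subsection{The homomorphisms $\Phi^\omega_{m,n}$}

Take the toroidal case with $(\omega_1,\omega_2,\omega_3)=(\omega,1,\omega^{-1})$, where $\omega^m$ is a
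primitive $n$-th root of unity. Let $U=\U^{(m),\omega}_{\hbar_1,\hbar_2}$ be the algebra of~\cite{BT}. It is
given by (U1--U3) and the Serre relations of Section~\ref{s:serre}. The cover
$$J=\{(a\bmod m,\ \omega^{-a})\mid a\in\ZZ/mn\ZZ\}$$
is the toroidal quiver with $mn$ vertices. The affine Yangian $\Y^{(mn)}$ is given by (Y1--Y3) for this
cover and by the following Serre relations. For $mn\ge2$ they are $\Lambda S_{ab}=0$. For $mn=1$ they are
$\Lambda[x_0,[x_0,x_1]]=0$, where the subscripts are modes.

Our coordinate $u$ is $n$ times that of~\cite{BT}. The series $G_{a,a'}$ of~\cite[Section 3.1]{BT} satisfy
$-G'_{a,a'}(v)=nK_{aa'}(nv)$. Hence, after rescaling the generators, the formulas for $\Phi$ are those that
define $\Phi^\omega_{m,n}$.

The source of $\Phi^\omega_{m,n}$ is $\varprojlim U/\JJ^r$, where $\JJ$ is the kernel of an evaluation map
$U\to U(\wh\gl_{mn})$. By the explicit formulas of~\cite[Theorem 2.2 and Proposition 2.5]{BT}, this map kills
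$F^1$ and sends the $x^\pm_{a,0}$ to the standard generators.

\begin{thm}\label{toroidal}
(a) If $(m,n)\ne(1,1),(1,2)$, then $\Phi^\omega_{m,n}$ is an isomorphism, and $\gr_\JJ U\cong\Y^{(mn)}$.

\noindent(b) The map $\Phi^\omega_{1,1}$ is not surjective, but $\Phi$ is an isomorphism
$\varprojlim U/F^r\iso\wh\Y^{(1)}$.

\noindent(c) The map $\Phi^\omega_{1,2}$ is surjective and not injective. We have
$\varprojlim U/F^r\cong\wh Y'$, where $Y'$ is obtained from $\Y^{(2)}$ by replacing the quartic Serre
relations with the cubic relations $T_{2a+b}=0$, $a\ne b$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{toroidal}]
We first choose $\SSS$ and identify (U4) and (Y4).

\noindent$\bullet$ \emph{Case $m\ge3$.} This is Theorem~\ref{KM}.

\noindent$\bullet$ \emph{Case $m=2$.} Take $\SSS=\{2i+j,\,3i+j\mid i\ne j\}$. Proposition~\ref{two}
identifies (U4) with the Serre relations in the completion. Also $Y=\Y^{(2n)}$, by Proposition~\ref{two}
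for $n=1$ and by Proposition~\ref{star} for $n\ge2$.

\noindent$\bullet$ \emph{Case $m=1$.} Let $\SSS$ consist of the weight of length three.
Proposition~\ref{one} identifies (U4) with the Serre relations. By~\eqref{Theta}, the additive module
$T_\bn$ vanishes unless $\bn$ is the reduction of a wheel, that is, $\bn=2a+b$ with $b=a\pm1$. For $n\ge3$,
Proposition~\ref{star} gives $Y=\Y^{(n)}$. For $n=2$ we get $Y=Y'$, and Proposition~\ref{two} shows that
$\Y^{(2)}$ is the quotient of $Y'$ by the quartic relations.

For $n=1$, the completion of the graded module $T_3$ is generated by $\Theta(S)$. So $T_3$ is generated by
the lowest nonzero homogeneous component of $\Theta(S)$. The linear term of $\Theta(S)$ is
$$-2(u_1-2u_2+u_3)=-2[x_0,[x_0,x_1]].$$
It is nonzero, because the quadratic relations start in degree $3$. Thus $Y=\Y^{(1)}$.

\smallskip
Theorem~\ref{main} now gives all the assertions about $\varprojlim U/F^r$. If $mn\ge2$, then $C_{aa}=2$, so
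$F^r=(F^1)^r$ by Lemma~\ref{adic}.

(a) Here $U/F^1=U(\wh\ssl_{mn})$, which embeds in $U(\wh\gl_{mn})$. Therefore $\JJ=F^1$.

(b) Let $\CC\oplus\CC[z^{\pm1}]$ be the algebra in which the second summand is an ideal of square zero.
Since $C_{00}=0$, there is a homomorphism from $U$ to this algebra that sends $e[\phi]$ to $\phi$ and kills
$\mm$, $f$ and $h$. It kills $\JJ^2$, so it extends to the $\JJ$-adic completion. In the same way,
$\wh\Y^{(1)}$ surjects onto $\CC\oplus\CC[[u]]$. On these quotients $\Phi^\omega_{1,1}$ induces the map
$\phi(z)\mapsto\phi(e^u)$, which is not surjective.

(c) Since $F^r=(F^1)^r\subset\JJ^r$, the surjection $\wh Y'\to\wh\Y^{(2)}$ factors as
$$\wh Y'\cong\varprojlim U/F^r\longrightarrow\varprojlim U/\JJ^r
  \xrightarrow{\ \Phi^\omega_{1,2}\ }\wh\Y^{(2)}.$$
So $\Phi^\omega_{1,2}$ is surjective.

By Proposition~\ref{two}, the cubic relations have positive degree. Hence $U/F^1=U(\tilde\g)$, where
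$\tilde\g$ is given by the Chevalley relations of type $A_1^{(1)}$ without the Serre relations. Its positive
part is a free Lie algebra. The kernel $\mathfrak r$ of $\tilde\g\to\wh\ssl_2$ is a sum of two commuting
ideals, lying in heights $\ge4$ and $\le-4$; see~\cite[Theorems 1.2 and 9.11]{Kac}.

The element $S_{01}=\ad(x^+_{0,0})^3x^+_{1,0}\in\mathfrak r$ is nonzero and has height $4$. So it does not lie
in $[\mathfrak r,\mathfrak r]$. By the PBW theorem for $\tilde\g$, it does not lie in
$(\mathfrak rU(\tilde\g))^2=(\JJ^2+F^1)/F^1$. Thus $S_{01}\in\wh Y'$ has nonzero image in
$\varprojlim U/\JJ^r$, and zero image in $\wh\Y^{(2)}$.
\end{proof}

\begin{rem}
The failure in (c) can be seen directly. At $(q_1,q_2,q_3)=(-1,1,-1)$, the elements
$$e_l=x^+_{0,0}+(-1)^lx^+_{1,0},\quad f_l=x^-_{0,0}+(-1)^lx^-_{1,0},\quad h_l=t_{0,0}+(-1)^lt_{1,0}$$
of $\tilde\g$ satisfy all the toroidal relations. The cubic relation holds because its coefficients
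$z_r/z_s-z_s/z_r$ vanish when the ratios are $\pm1$.
\end{rem}

\subsection{Arbitrary roots of unity}

Finally, let $\omega_1,\omega_2,\omega_3$ be any roots of unity with product $1$. Let
$J\subset\ZZ/m\ZZ\times\CC^\times$ be the subgroup generated by
$$(1,\omega_1^{-1}),\qquad(0,\omega_2^{-1}),\qquad(-1,\omega_3^{-1}).$$
It is a cover whose arrows are the translations by these three elements, and their product is trivial. So $J$
is the McKay quiver of the dual group $J^\vee\subset SL_3(\CC)$. If $m=2$ and $\omega_2\ne1$, we impose the
Serre relations in the form $T_{2i+j}=T_{3i+j}=0$.

\begin{cor}\label{McKay}
The completion of the quantum toroidal algebra of $\ssl_m$ (of $\gl_1$ if $m=1$) along $J$ and $X$ is
isomorphic to the completed Yangian of the McKay quiver of $J^\vee$, with $\SSS$ as in the proof of
Theorem~\ref{toroidal}. Every finite abelian subgroup of $SL_3(\CC)$ arises in this way, up to conjugacy.
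\end{cor}

\begin{proof}[Proof of Corollary~\ref{McKay}]
Propositions~\ref{star} and~\ref{one} hold for all $\omega_s$, and Proposition~\ref{two} covers $m=2$ with
$\omega_2=1$. So the first claim follows from Theorem~\ref{main}.

Now diagonalize a finite abelian subgroup of $SL_3(\CC)$. Its character group $G$ is generated by the first two
coordinate characters $\chi_1,\chi_2$. Identify $G/\langle\chi_2\rangle$ with $\ZZ/m\ZZ$ by $\chi_1\mapsto1$.
Choose a character of $G$ that is faithful on $\langle\chi_2\rangle$. Together these two maps embed $G$ in
$\ZZ/m\ZZ\times\CC^\times$, with image of the required form.
\end{proof}

\end{document}
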